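\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact gain limit of weak-wave advancement with all diffraction orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest amplitude that two nearly collinear pump beams can
give to a signal on their bisector in a self-defocusing Kerr medium,
keeping pump depletion and all diffraction orders. The exponential gain
of three-wave theory does not persist. A seed in quadrature with the pumps
grows at most linearly with distance, and its supremum is, for almost all
intensities, exactly a Floquet exponent of the Whittaker--Hill equation.
For a weak seed the limiting amplitude gain is the Bessel function
$I_0(4a)$, where $a^2$ is the ratio of nonlinear to linear phase mismatch.
For strong pumps the limiting conversion efficiency is $8/\pi^2$.
We also give two-sided bounds for other seed phases.
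\end{abstract}

\maketitle

Four-wave mixing in a Kerr medium is usually described by keeping a few
waves and discarding the cascade that they generate. For modulational
instability the cascade can be restored, since exact solutions contain all
the sidebands and give the best attainable conversion
\cite{Akhmediev,Bendahmane}. McCormick, Chiao and Hickmann \cite{MCH}
studied the reverse process, in which two pumps feed a signal on their
bisector and are phase matched by ``weak-wave advancement.'' With three
waves and undepleted pumps they found exponential gain for
$\Delta k<6|\gamma P|$, with largest coefficient $g_0=2|\gamma P|$. Here
$\Delta k$ is the linear mismatch and $|\gamma P|$ is the self-phase shift
of one pump per unit length. In this range, however, the mismatch of the
next diffracted beams is also at most of order $|\gamma P|$, so no small
parameter justifies dropping them.

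The same equations describe dual-pump fiber amplifiers. Their three- and
four-wave truncations are solvable with depletion \cite{Cappellini,Trillo},
and all orders can be summed when $\Delta k=0$ \cite{Lichtman}. For
$\Delta k\neq0$ the most complete gain theories known to us keep seven
waves, numerically \cite{Xie} or analytically for strong pumps
\cite{Chatterjee}, and they find large departures from three-wave theory.
For the untruncated equation, the spectrum of an unseeded cosine input has
been analyzed asymptotically \cite{Djakov,Deng}, and stationary fringe
patterns are known to be stable \cite{Bottman,Gallay}. The normal form
theory of Gr\'ebert and Kappeler \cite{GK,GKsym} implies that a
sufficiently weak seed stays weak, but it does not give the value of the
gain.

In this paper we find that value without truncation or linearization. For
a seed in quadrature with the pumps we prove that the amplitude gain never
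exceeds either $1+g_0z$ or $I_0(4\sqrt{|\gamma P|/\Delta k})$, and we
determine its exact supremum for almost all pump and seed intensities. We
then bound the gain at all other phases. Our main tool is a sharp
inequality between the even diffraction orders of a periodic field and its
even spectral gaps. It is a quantitative form of Borg's half-period theorem
\cite{Borg} for the Zakharov--Shabat system. The closest estimates that we
know concern the norm \cite{Korotyaev} or the peak \cite{Bertola} of the
whole field, and do not separate a weak signal from a strong pump.

We begin with the paraxial equation for equal plane-wave pumps with
transverse wave numbers $\pm K$, so that $\Delta k=K^2/k$. Measuring the
transverse coordinate $x$ in units of $1/K$ and putting $t=\Delta k\,z/2$,
we have
\begin{equation}
iu_t+u_{xx}-2|u|^2u=0,\qquad u(x,0)=u_0=2a\cos x+\epsilon ,
\label{nls}
\end{equation}
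where $a^2=|\gamma P|/\Delta k$ and hence $4a^2t=g_0z$. The seed is
$\epsilon=\epsilon_1+i\epsilon_2\ne0$. The relative phase of
Ref.~\cite{MCH} is $\Delta\phi=-2\arg\epsilon$, and quadrature means
$\epsilon_1=0$, or $\Delta\phi=\pi$. All fields below are smooth and
$2\pi$-periodic, and $\langle\cdot\rangle$ is the average over a period.
The signal amplitude is $S(t)=\langle u\rangle$. The even diffraction
orders make up $u_e=[u(x)+u(x+\pi)]/2$, and $|S|\le\langle|u_e|\rangle$.

We use two sets of known facts \cite{GK,GKP,Molnar}. The first concerns the
Zakharov--Shabat problem \cite{ZS}, which for real $\lambda$ can be written
\begin{equation}
f_x=i\lambda f+u\bar f,\qquad
\theta_x=\lambda+\mathrm{Im}(ue^{-2i\theta}),\qquad \theta=\arg f .
\label{zs}
\end{equation}
This is a real two-dimensional system with Wronskian
$[f,\tilde f]=\mathrm{Im}(\bar f\tilde f)$. The half-trace $T(\lambda)$ of
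its transfer matrix over a period is conserved by Eq.~\ref{nls}. The set
$|T|\ge1$ consists of gaps $[\lambda_n^-,\lambda_n^+]$, $n\in\mathbb Z$,
which may be closed to points. On gap $n$ we write
$(-1)^nT=\cosh2\pi\Gamma$ with $\Gamma\ge0$. The Floquet solutions
$\chi_\pm$ there have multipliers $(-1)^ne^{\pm2\pi\Gamma}$, and their
phases advance by $n\pi$ per period. At the edges $\lambda_n^\pm$ of an
open gap the Floquet solutions $f_\pm$ are unique up to real factors.
Inside it $\Gamma$ has one critical point, a nondegenerate maximum $h_n$.
We denote by $\kappa_n\le h_n$ the value of $\Gamma$ at the midpoint.

The second is the existence of Birkhoff coordinates. There is a canonical,
real-analytic diffeomorphism $u\mapsto(b_n)_{n\in\mathbb Z}$ from $L^2$
onto $\ell^2$, and likewise between the Sobolev spaces of each positive
integer order, which reduces to the Fourier transform at $u=0$. The action
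$|b_n|^2$ is a fixed multiple of $\int\Gamma\,d\lambda$ over gap $n$, and
the fields with a given $T$ form a torus $|b_n|=\mathrm{const}$.
Equation~\ref{nls} becomes $b_n(t)=e^{-i\omega_nt}b_n(0)$, where each
$\omega_n$ depends only on the actions and is real analytic in $u\in H^1$.

Two consequences will be needed. Phase shifts and translations are
generated by the power and the momentum, which are functions of the
actions. These flows are $2\pi$-periodic, so their frequencies are integers
and can be read off at $u=0$. Thus $u\to e^{i\sigma}u(x+s)$ acts as
$b_n\to e^{i(\sigma+ns)}b_n$. It follows that a field with only $b_j\ne0$
is a plane wave proportional to $e^{ijx}$. If its modulus is $r$,
linearization of Eq.~\ref{nls} about it gives the Bogoliubov frequencies
\begin{equation}
\omega_j=j^2+2r^2,\qquad
\omega_{j+l}-\omega_j=2jl+|l|\sqrt{l^2+4r^2},
\label{bog}
\end{equation}
the sign of the root being fixed by continuity at $r=0$. The functions $1$,
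$r^2$ and $\sqrt{l^2+4r^2}$, $l\ge1$, are linearly independent, because the
roots have different branch points.

We now derive the basic inequality. To an open gap of half-width $\delta$
we attach the periodic field
\begin{equation}
d_n=\delta\,\frac{f_-f_+}{[f_-,f_+]} .
\label{d}
\end{equation}
To see that it is regular, take Floquet solutions $f,\tilde f$ at any two
points $\lambda<\tilde\lambda$ of the gap. Their phase difference is
periodic. By Eq.~\ref{zs} its derivative is $\tilde\lambda-\lambda>0$
wherever it is a multiple of $\pi$, so it never is one. Equation~\ref{zs}
also gives
\begin{equation}
\partial_x\ln\bigl|[f,\tilde f]\bigr|
=(\tilde\lambda-\lambda)\cot(\tilde\theta-\theta).
\label{cot}
\end{equation}
Choose the sign of $f_+$ so that $\Theta=\arg f_+-\arg f_-$ lies in
$(0,\pi)$. Then $|d_n|=\delta/\sin\Theta$.

Take $\chi_\pm$ at the midpoint of the gap. Let
$\alpha_\pm,\beta_\pm\in(0,\pi)$ be the angles, modulo $\pi$, from $f_-$ to
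$\chi_\pm$ and from $\chi_\pm$ to $f_+$. Averaging Eq.~\ref{cot} for these
two pairs and adding, we get
\[
\pm2\kappa_n=\delta\langle\cot\alpha_\pm+\cot\beta_\pm\rangle
=\delta\left\langle
\frac{\sin(\alpha_\pm+\beta_\pm)}{\sin\alpha_\pm\sin\beta_\pm}\right\rangle .
\]
By continuity each sum $\alpha_\pm+\beta_\pm$ equals $\Theta$ for all $x$
or $\Theta+\pi$ for all $x$. The signs force $\alpha_++\beta_+=\Theta$ and
$\alpha_-+\beta_-=\Theta+\pi$. Since
$\sin\alpha\sin\beta\le\sin^2[(\alpha+\beta)/2]$, we find
$\kappa_n\ge\delta\langle\cot(\Theta/2)\rangle$ and
$\kappa_n\ge\delta\langle\tan(\Theta/2)\rangle$. The mean of these two
inequalities gives
\begin{equation}
\delta\le\langle|d_n|\rangle\le\kappa_n .
\label{edge}
\end{equation}

The map $D_nu=u-2d_n$ is the Darboux transformation built on $f_-$ and
$f_+$, and it takes solutions of Eq.~\ref{nls} to solutions \cite{Matveev}.
It acts on the vector $(f,\bar f)$ through the matrix
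$\lambda-H\,\mathrm{diag}(\lambda_n^-,\lambda_n^+)H^{-1}$, where $H$ has
columns $(f_-,\bar f_-)$ and $(f_+,\bar f_+)$. This matrix is periodic, and
invertible for $\lambda\ne\lambda_n^\pm$, so $D_n$ preserves $T$.
Substitution in Eq.~\ref{zs} shows that the new edge solutions at
$\lambda_n^\pm$ are $f_\mp/[f_-,f_+]$. Hence $d_n$ changes sign, and
$D_n^2$ is the identity. Darboux maps are known to act as translations of
isospectral tori \cite{McKean}. We need the precise statement that $D_n$
reverses the sign of $b_n$ and fixes all other coordinates.

To prove it, fix $L\ge|n|$ and consider the connected set of fields for
which $b_l\ne0$ exactly when $|l|\le L$. By Eq.~\ref{bog} with $j=-L$, no
integer relation among the $\omega_l$, $|l|\le L$, holds identically. By
analyticity the tori without such a relation are dense in this set, and on
each of them every orbit is dense. The ratios $s_l=b_l(D_nu)/b_l(u)$ are
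continuous and constant along orbits. They are therefore constant on these
tori, where $D_n^2=1$ gives $s_l=\pm1$. By continuity each $s_l$ is one
fixed sign on the whole set. Now let $b_n\to0$ with the other coordinates
fixed. Then $\kappa_n\to0$, so $D_nu-u\to0$ in $L^1$ by Eq.~\ref{edge}, and
$s_l=1$ for $l\ne n$. Since $d_n\ne0$, we must have $s_n=-1$. The statement
extends to all fields with $b_n\ne0$ by approximation in $H^1$.

The map $u\to-u(x+\pi)=u-2u_e$ reverses the signs of exactly the even
$b_n$. Its result is therefore the $L^2$ limit obtained by applying
$D_0,D_2,D_{-2},\dots$ in turn, with $d_n=0$ for closed gaps. All the
intermediate fields have the same gaps, so Eq.~\ref{edge} and the triangle
inequality give
\begin{equation}
\langle|u_e|\rangle\le\langle|d_0|\rangle+R\le\kappa_0+R,
\qquad R=\sum_{j\ne0}h_{2j}.
\label{borg}
\end{equation}
This holds for every periodic field, including one formed by unequal pumps,
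and $\kappa_0$ and $R$ do not depend on $t$.

We now take the input of Eq.~\ref{nls} and write $u_0=w+i\epsilon_2$, where
$w=2a\cos x+\epsilon_1$ is real. With $f=f_1+if_2$, Eq.~\ref{zs} reads
\begin{equation}
f_{1x}=wf_1-(\lambda-\epsilon_2)f_2,\qquad
f_{2x}=(\lambda+\epsilon_2)f_1-wf_2 .
\label{real}
\end{equation}
Eliminating $f_2$, as is usual for Dirac equations, gives Hill's equation
\begin{equation}
-f_{1xx}+(w^2+w_x)f_1=(\lambda^2-\epsilon_2^2)f_1 .
\label{hill}
\end{equation}
The operator on the left is $(\partial_x-w)^\dagger(\partial_x-w)$, so its
spectrum starts at some $\mu^2$ with $\mu\ge0$. The central gap is
therefore $|\lambda|\le\delta=(\mu^2+\epsilon_2^2)^{1/2}$, and the other
heights $h_n$ do not depend on $\epsilon_2$. When $\epsilon_1=0$ we have
$w(x+\pi)=-w(x)$, so all even gaps of $w$ are closed. A quadrature seed of
any size thus opens just one even gap: it has $\delta=|\epsilon|$ and
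$R=0$.

The number $\kappa\equiv\kappa_0=\Gamma(0)$ is the Floquet exponent of
\begin{equation}
y_{xx}=\bigl(|2a\cos x+\epsilon|^2-2a\sin x\bigr)y ,
\label{wh}
\end{equation}
which for $\epsilon_1=0$ is the Whittaker--Hill equation. To estimate it,
put $W=2a\sin x$, $f_1=e^Wv_1$ and $f_2=e^{-W}v_2$ in Eq.~\ref{real} at
$\lambda=0$. Then
\[
v_x=\begin{pmatrix}\epsilon_1&\epsilon_2e^{-2W}\\
\epsilon_2e^{2W}&-\epsilon_1\end{pmatrix}v,\qquad
\langle e^{\pm2W}\rangle=I_0(4a),
\]
where $I_0$ is the modified Bessel function. The symmetric part of this
matrix has norm at most $|\epsilon_1|+|\epsilon_2|\cosh2W$, and to first
order in $\epsilon$ the matrix may be replaced by its average. Hence
\begin{equation}
\kappa\le|\epsilon_1|+|\epsilon_2|I_0(4a),\qquad
\kappa=\sqrt{\epsilon_1^2+\epsilon_2^2I_0(4a)^2}+O(|\epsilon|^2),
\label{kappa}
\end{equation}
the second formula holding at fixed $a$.

For a quadrature seed there is also a simple lower bound. We may take
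$\epsilon_2>0$. Let $M$ be the transfer matrix for $v$ over $[0,\pi]$, and
let $J$ exchange $v_1$ and $v_2$. A shift by $\pi$ reverses $W$, so the
transfer matrix over a period is $(JM)^2$. Since $\det JM=-1$, we have
$2\sinh\pi\kappa=M_{12}+M_{21}$. All terms of the series for $M$ in powers
of $\epsilon_2$ are nonnegative, and we keep only the linear one. Using
also $\kappa\le\langle|u_0|\rangle$, which follows from Eq.~\ref{zs}, we
obtain for $\epsilon_1=0$
\begin{equation}
\frac1\pi\,\mathrm{arsinh}\bigl[\pi|\epsilon|I_0(4a)\bigr]\le\kappa\le
\min\Bigl\{|\epsilon|I_0(4a),\ \frac{4a}{\pi}+|\epsilon|\Bigr\}.
\label{twosided}
\end{equation}

We next bound the rate of growth. Write $d_0=\rho e^{i\vartheta}$, where
$\rho=\delta/\sin\Theta$ and $\vartheta=\arg f_++\arg f_-$, and put
$m=u-d_0=(p+iq)e^{i\vartheta}$. At the edges $\lambda=\pm\delta$,
Eq.~\ref{zs} gives $\partial_x\arg f_\pm=q\cos\Theta\mp p\sin\Theta$.
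Therefore
\[
\vartheta_x=2q\cos\Theta,\qquad \rho_x=2p\rho\cos\Theta .
\]
Both $m+d_0$ and $m-d_0$ solve Eq.~\ref{nls}, and subtraction gives
\[
i\partial_td_0+\partial_x^2d_0
=2\bigl(|d_0|^2d_0+2|m|^2d_0+m^2\bar d_0\bigr).
\]
After multiplication by $e^{-i\vartheta}$, the imaginary part is
$\rho_t+(\rho\vartheta_x)_x=4\rho pq-\rho_x\vartheta_x
=4\delta pq\sin\Theta$. The two solutions have equal power, so
$\langle|m|^2+\rho^2\rangle=2a^2+|\epsilon|^2$. As $\rho\ge\delta$, it
follows that
\begin{equation}
\frac{d}{dt}\langle|d_0|\rangle\le2\delta\langle|m|^2\rangle
\le2\delta\,(2a^2+|\epsilon|^2-\delta^2).
\label{rate}
\end{equation}
For a quadrature seed the right side is $4a^2|\epsilon|$, and
$d_0=u_e=\epsilon$ at $t=0$. Equation~\ref{borg} then gives
\begin{equation}
|S|\le\min\bigl\{|\epsilon|(1+g_0z),\ \kappa\bigr\}
\le|\epsilon|\min\bigl\{1+g_0z,\ I_0(4a)\bigr\}
\qquad(\epsilon_1=0)
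\label{main}
\end{equation}
for every angle, pump intensity, seed intensity and distance.

We now show that the signal comes arbitrarily close to the level $\kappa$.
This argument applies to any seed phase. For a real field,
Eq.~\ref{zs} at $\lambda=0$ has the solution $\exp\int u\,dx$, so
$|\langle u\rangle|=\Gamma(0)$. It is thus enough to show that the orbit
approaches a real field on its torus, up to a constant phase.

Let $\Phi_\sigma$ be the rotation $b_n\to e^{i\sigma_n}b_n$, which is the
flow of the actions. Reflection $x\to-x$ and complex conjugation both
replace $T(\lambda)$ by $T(-\lambda)$, and so exchange the actions with
indices $n$ and $-n$ (see also Ref.~\cite{GKsym}). Reflection preserves the
symplectic form and conjugation reverses it. They therefore transform a
rotation by $\sigma_n$ into rotations by $\sigma_{-n}$ and $-\sigma_{-n}$,
respectively. Since $u_0$ is even in $x$, we have $|b_n|=|b_{-n}|$,
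$\omega_n=\omega_{-n}$ and $\bar u_0=\Phi_\sigma u_0$ for some $\sigma$.
Since $\bar u_0$ is even too, we may take $\sigma_n=\sigma_{-n}$. The field
$u_*=\Phi_{\sigma/2}u_0$ is then real, because
$\bar u_*=\Phi_{-\sigma/2}\Phi_\sigma u_0=u_*$.

Fix the seed phase. A nontrivial finite integer combination of the
differences $\omega_l-\omega_0$, $l\ge1$, is analytic in $(a,|\epsilon|)$.
By Eq.~\ref{bog} it does not vanish identically at $a=0$, so its zeros form
a set of measure zero. There are countably many combinations, so the
differences are rationally independent for almost every $(a,|\epsilon|)$.
Kronecker's theorem then gives a sequence $t\to\infty$ along which
$e^{-i(\omega_l-\omega_0)t}\to e^{i(\sigma_l-\sigma_0)/2}$ for every $l$.
Along it $e^{i(\omega_0t+\sigma_0/2)}u(t)\to u_*$ in $L^2$, and
$|S|\to\kappa$. Together with Eq.~\ref{main} this proves
\begin{equation}
\sup_{z\ge0}|S|=\kappa\qquad
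\text{for $\epsilon_1=0$ and almost every $(a,|\epsilon|)$.}
\label{exact}
\end{equation}
For a quadrature seed, $u_*$ also gives equality throughout Eq.~\ref{borg}.

Equations~\ref{main} and \ref{exact} are our main result. By
Eq.~\ref{twosided}, the limiting power gain $\kappa^2/|\epsilon|^2$ tends
to $I_0(4a)^2$ for a weak seed. For $a\to\infty$ at fixed $\epsilon$ the
same bounds give $\kappa=4a/\pi+O(\ln a)$. The limiting fraction of the
power on the bisector then satisfies
\begin{equation}
\eta=\frac{\kappa^2}{2a^2+|\epsilon|^2}\to\frac{8}{\pi^2}\approx0.81 .
\label{eta}
\end{equation}
As a check, for $a\ll1$ the higher orders are far from phase matching and
three-wave theory applies. It gives an oscillating signal with largest
amplitude gain $[(1+2a^2)/(1-6a^2)]^{1/2}=1+4a^2+O(a^4)$, in agreement with
$I_0(4a)$. The three-wave expression diverges at the threshold $a^2=1/6$ of
Ref.~\cite{MCH}, where the exact value is only $1.79$.

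For other seed phases we must estimate $R$. We assume $|\epsilon|\le a$,
since for a stronger seed power conservation already limits the amplitude
gain to $\sqrt3$. By Eq.~\ref{hill} we may compute $R$ with $\epsilon_2=0$.
We need a bound that holds for all even gaps, and one that decays for the
distant gaps.

For the first, consider complex solutions $(f_1,f_2)$ of Eq.~\ref{real} at
complex $x$. In the variable $e^{-ix}$ the system has an irregular
singularity of rank one at infinity. At such a point the recessive solution
keeps its asymptotic form within any angle less than $3\pi/2$ of its
direction of fastest decay \cite{Olver}. There is therefore a solution
\[
\psi=e^{-W-\epsilon_1x}\,[(0,1)+o(1)],\qquad
\mathrm{Im}\,x\to+\infty,\quad0\le\mathrm{Re}\,x\le\pi .
\]
The antilinear involution $\psi(x)\to J\,\overline{\psi(-\bar x)}$
preserves the system. It produces a solution
$\varphi=e^{W+\epsilon_1x}[(1,0)+o(1)]$ in
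$-\pi\le\mathrm{Re}\,x\le0$. Evaluation on $\mathrm{Re}\,x=0$ gives
$\det(\varphi,\psi)=1$. Let $\tau$ be the matrix of the shift $x\to x+2\pi$
in this basis. Evaluation on $\mathrm{Re}\,x=-\pi$ gives
$\tau_{22}=\det(\varphi(x),\psi(x+2\pi))=e^{-2\pi\epsilon_1}$. The
involution exchanges $\varphi$ with $\psi$ and the shift with its inverse,
so $\tau_{21}=-\bar\tau_{12}$. From $\det\tau=1$ we get
$\tau_{11}=(1-|\tau_{12}|^2)e^{2\pi\epsilon_1}$. Thus
$T\le\cosh2\pi\epsilon_1$ for all real $\lambda$, and
\begin{equation}
h_{2j}\le|\epsilon_1| .
\label{stokes}
\end{equation}

For the second, work at the maximum of $\Gamma$ in an open gap $2j$.
Averaging the phase equation in Eq.~\ref{zs} gives
$|\lambda-j|\le\langle|w|\rangle\le\sqrt3\,a$. Normalize
$[\chi_+,\chi_-]=1$, and define real periodic functions by
$Y+iZ=\chi_+\chi_-$ and $N=\mathrm{Re}(\bar\chi_+\chi_-)$. They satisfy
\[
Y_x=-2\lambda Z+2wN,\quad Z_x=2\lambda Y,\quad N_x=2wY,\quad
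Y^2+Z^2=1+N^2 .
\]
First-order perturbation theory gives
$d\Gamma=\langle[\,i\chi_+d\lambda+\bar\chi_+d\epsilon_1,\chi_-]\rangle
=-\langle N\rangle d\lambda+\langle Z\rangle d\epsilon_1$. At the maximum,
therefore, $\langle N\rangle=0$ and
$dh_{2j}/d\epsilon_1=\langle Z\rangle$. Averaging the equation for $Y$ and
integrating by parts twice, we find
\[
\lambda^2\langle Z\rangle=\lambda\langle W_xN\rangle
=\langle(wW)_xZ\rangle
=\langle(4a^2\cos2x+2a\epsilon_1\cos x)Z\rangle .
\]
Hence $\lambda^2|\langle Z\rangle|\le\sqrt{10}\,a^2\|Z\|$, where
$\|Z\|^2=\langle Z^2\rangle$.

To bound $\|Z\|$ we take Fourier coefficients in $\lambda N_x=wZ_x$:
\[
\lambda N_l=\epsilon_1Z_l+2a\Bigl(\frac{l-1}{2l}Z_{l-1}
+\frac{l+1}{2l}Z_{l+1}\Bigr),\qquad l\ne0 .
\]
The bracket is a convex combination, and the weights given to any one
coefficient add up to at most $4/3$. Thus
$|\lambda|\,\|N\|\le(1+4/\sqrt3)\,a\|Z\|\le\sqrt{11}\,a\|Z\|$. Since
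$\|Z\|^2\le1+\|N\|^2$, we obtain
\begin{equation}
\Bigl|\frac{dh_{2j}}{d\epsilon_1}\Bigr|\le
\frac{\sqrt{10}\,a^2}{|\lambda|\sqrt{\lambda^2-11a^2}},
\qquad|\lambda|>\sqrt{11}\,a .
\label{tail}
\end{equation}
Let $F(\lambda)$ be $1$ for $\lambda\le\sqrt{11}\,a$, and beyond that the
smaller of $1$ and the right side of Eq.~\ref{tail}. The height $h_{2j}$ is
continuous in $\epsilon_1$ and vanishes at $\epsilon_1=0$, so
Eqs.~\ref{stokes} and \ref{tail} give
$h_{2j}\le|\epsilon_1|F(|j|-\sqrt3\,a)$. As $F$ is nonincreasing,
\begin{equation}
R\le2|\epsilon_1|\int_{-\sqrt3a}^\infty F\,d\lambda
\le2\Bigl(\sqrt3+\sqrt{11}+\frac\pi2\Bigr)a|\epsilon_1|
\le14a|\epsilon_1| .
\label{R}
\end{equation}

It remains to find $d_0$ at $t=0$ when $\epsilon_1\ne0$. If $y_1\pm iy_2$
are the edge solutions for $w$ at $\lambda=\pm\mu$, then by Eq.~\ref{real}
those for $u_0$ are
$f_\pm=\sqrt{\delta\mp\epsilon_2}\,y_1\pm i\sqrt{\delta\pm\epsilon_2}\,y_2$.
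Equation~\ref{d} gives $d_0(u_0)=d_0(w)+i\epsilon_2$. Applied to the real
field $w$, Eq.~\ref{edge} gives
$\mu\le\langle|d_0(w)|\rangle\le|\epsilon_1|$, so
$\delta\le|\epsilon|\le a$. In this range the right side of Eq.~\ref{rate}
increases with $\delta$, and is at most $4a^2|\epsilon|$. For every seed
with $|\epsilon|\le a$ we conclude that
\begin{equation}
|S|\le\min\bigl\{|\epsilon_1|+|\epsilon_2|+|\epsilon|g_0z,\ \kappa\bigr\}
+14a|\epsilon_1| ,
\label{general}
\end{equation}
while at each phase $\sup_z|S|\ge\kappa$ for almost every $(a,|\epsilon|)$.
By Eq.~\ref{kappa}, the supremum $G$ of the power gain over all distances
and all such seeds satisfies
\begin{equation}
I_0(4a)^2\le G\le I_0(4a)^2+(1+14a)^2 ,
\label{G}
\end{equation}
with the lower bound valid for almost every $a$ and the upper bound for
every $a$. The two differ by less than $0.5\%$ at $a=2$, and their ratio
tends to one exponentially fast as $a$ grows.

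These limits matter at the parameters proposed in Ref.~\cite{MCH}. A
half-angle of $1^\circ$ at $700$~nm gives
$\Delta k\approx27\ \mathrm{cm}^{-1}$, and the three-wave optimum is
$a^2=1/2$, where $g_0=\Delta k$. For a quadrature seed three-wave theory
predicts the power gain $\cosh2g_0z$, which violates Eq.~\ref{main} once
$g_0z\ge1.1$. After $2$~mm it predicts about $44$~dB, whereas the gain
cannot exceed $I_0(2\sqrt2)^2\approx18.1$, or $12.6$~dB, at any length. At
the phase $\Delta\phi=\pi/2$ favored by three-wave theory,
Eqs.~\ref{kappa} and \ref{general} limit the weak-seed gain to about
$20$~dB. Because these limits persist as $\epsilon\to0$, they are not
caused by transfer of pump power to the signal.

The results carry over to the time-domain process suggested in
Ref.~\cite{MCH}. For pumps at $\omega_0\pm\Omega$ in a lossless fiber with
purely quadratic normal dispersion $\beta_2$, the conjugate of the envelope
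obeys Eq.~\ref{nls} with $\Delta k=\beta_2\Omega^2$.
Equations~\ref{main}, \ref{exact} and \ref{G} therefore also give the gain
limit of an ideal degenerate dual-pump phase-sensitive amplifier in this
regime. In either setting the proofs rely on integrability. They do not
cover loss, saturation, higher-order dispersion, finite beam width, or
perturbations out of the plane of the pumps.

In conclusion, the full cascade of diffracted beams replaces the
exponential gain of weak-wave advancement by growth that is at most linear
and has a finite ceiling. We have found the ceiling exactly for a
quadrature seed, and to within $14a|\epsilon_1|$ for other phases. The
upper bounds hold without exception, while attainment is proved outside a
set of intensities of measure zero. By Eq.~\ref{eta}, a seed carrying a
vanishing share of the power can still draw about $81\%$ of it onto the
bisector. Reaching the ceiling requires at least the distance
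$(\kappa/|\epsilon|-1)/g_0$. We have no upper bound on this distance, and
it may be much longer.

\end{document}
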